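\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}

\title{\bf Analytic Continuation of Multiple Dedekind Zeta Functions by Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Horozov's theorem on the analytic continuation of multiple
Dedekind zeta functions (MDZF). The proof works directly with the infinite sum. It rests on
one identity, obtained by splitting some of the summation variables into residue classes and
applying the fundamental theorem of calculus. It shows that an MDZF attached to $m$ cones is
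an entire function times $m$ explicit Gamma factors. As an application, we prove Horozov's
conjecture on the multiple residue at $(1,\dots,1)$.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The Riemann zeta function has two classical generalizations: the multiple zeta functions and
the Dedekind zeta function of a number field $K$,
\[
\zeta(s_1,\dots,s_m)=\sum_{0<n_1<\dots<n_m}\frac1{n_1^{s_1}\cdots n_m^{s_m}},
\qquad
\zeta_K(s)=\sum_{\mathfrak a\neq(0)}\frac1{N(\mathfrak a)^s}.
\]
Horozov \cite{H} combined them. Let $\sigma_1,\dots,\sigma_n$ be the embeddings of $K$ into
$\C$. Let $C_1,\dots,C_m$ be positive unimodular simple cones in ${\cal O}_K$ (see
Subsection \ref{subsec cones}), with $d_1,\dots,d_m$ generators. His multiple Dedekind zeta
function is given, for $\Re s_{i,j}>1$, by
\begin{equation}\label{eq sum}
\zeta_{K;C_1,\dots,C_m}(s)=\sum_{\alpha_1\in C_1}\cdots\sum_{\alpha_m\in C_m}\
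\prod_{i=1}^n\prod_{j=1}^m\sigma_i(\alpha_1+\dots+\alpha_j)^{-s_{i,j}}.
\end{equation}
His main theorem \cite[Theorem 4.2]{H} continues this function to $\C^{mn}$, outside
hyperplanes on which a sum of distinct variables $s_{i,j}$ is an integer. We prove it in the
following more precise form: the function
\begin{equation}\label{eq main}
\frac{\zeta_{K;C_1,\dots,C_m}(s)}{\Gamma(w_1)\cdots\Gamma(w_m)},
\qquad\text{where}\quad
w_j=\sum_{l=j}^m\,(s_{1,l}+\dots+s_{n,l}-d_l),
\end{equation}
is entire.

Let us recall the earlier methods. Horozov cuts an $mn$-fold Mellin integral into
$(mn)!/(m!)^n$ pieces. In each piece he makes a singular change of variables, moves the
domain of integration if necessary, and applies a theorem of Gelfand and Shilov on
distributions. This extends the method of Zhao \cite{Z} for multiple zeta functions. The sum
\eqref{eq sum} is also a series of the type introduced by Shintani \cite{Sh}, but with some
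coefficients equal to zero. Under various hypotheses on the coefficients, such series have
been continued by resolution of singularities \cite{E,Mz}, by Mellin--Barnes integrals
\cite{M}, by multidimensional contour integrals \cite{K}, and by Mellin transforms and Newton
polytopes \cite{Lo}. For multiple zeta functions there are elementary proofs, based on the
Euler--Maclaurin formula \cite{AET} or on translation formulas \cite{MSV}. They use the fact
that the last summation variable occurs in only one factor, whereas in \eqref{eq sum} it
occurs in $n$ factors.

The proof given here is elementary for every $K$. It needs no decomposition into sectors, no
singular change of variables, no contour, no distribution and no asymptotic expansion. Its
only estimate is the one which shows that the series converges.

Several of its ingredients are known. Splitting into residue classes continues $\zeta(s)$
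through Ramaswami's identity \cite{R}. The same idea has been applied to automatic sequences
and to self-similar sets \cite{AMP,EL,Li}, where all the summation variables are dilated
together. Using both moduli $2$ and $3$ to exclude false poles is a textbook device
\cite[Chapter VIII]{La}. Enlarging a domain of convergence one face at a time is the plan
followed for Mellin transforms in \cite{NP,Lo}. The step that we have not seen elsewhere is
to dilate only the variables of $C_j,\dots,C_m$. This changes the coefficients of the linear
forms, so we treat those coefficients as variables and move them back along a segment.

\medskip
{\bf Structure of the paper:}

Section \ref{sec examples} shows the idea on two examples; nothing later depends on it.
Section \ref{sec tools} contains the whole continuation argument, for a class of series
which includes \eqref{eq sum}. In Section \ref{sec MDZF}, we check that the integral
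definition of MDZF agrees with \eqref{eq sum}, and we obtain the main result, Theorem
\ref{thm main}. Section \ref{sec residues} is a supplement on the residue conjecture and on
general Shintani series.

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Complex powers are principal values.

\section{Examples}\label{sec examples}

\subsection{The Hurwitz zeta function}

{\bf Example 1.} Let $\zeta_H(s,x)=\sum_{a\geq0}(x+a)^{-s}$ for $x>0$ and $\Re s>1$. Sorting
the integers $a$ by their remainder $\e$ modulo $q$ gives
\[
q^{s-1}\zeta_H(s,x)=\frac1q\sum_{\e=0}^{q-1}\zeta_H\Bigl(s,\frac{x+\e}q\Bigr).
\]
Subtract $\zeta_H(s,x)$ and use $\partial_x\zeta_H(s,x)=-s\,\zeta_H(s+1,x)$. The result is
\[
(q^{s-1}-1)\,\zeta_H(s,x)=\frac sq\sum_{\e=0}^{q-1}\int_{(x+\e)/q}^x\zeta_H(s+1,y)\,dy.
\]
The right hand side is defined one unit further to the left than the series was, and the
step can be repeated.

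\subsection{A double sum over the Gaussian integers}

{\bf Example 2.} Let $C=\N(1+i)+\N(1-i)$, and let
$Z=\sum_{\alpha,\beta\in C}N(\alpha)^{-s_1}N(\alpha+\beta)^{-s_2}$. Each $\beta\in C$ is
uniquely $2\gamma-\eta$ with $\gamma\in C$ and $\eta\in\{0,1+i,1-i,2\}$. Hence
\[
4^{s_2-1}Z=\frac14\sum_\eta\sum_{\alpha,\gamma\in C}
N(\alpha)^{-s_1}N\Bigl(\frac{\alpha-\eta}2+\gamma\Bigr)^{-s_2}.
\]
Each inner sum turns into $Z$ when we move $(\alpha-\eta)/2$ to $\alpha$ along a segment.
Differentiation along the segment multiplies the summand by a factor which is
$O\bigl(|\alpha|/(|\alpha|+|\gamma|)\bigr)$. This factor improves the convergence in
$\gamma$. Since it is bounded, it does no harm to the convergence in $\alpha$.

\section{Analytic tools}\label{sec tools}

\subsection{Positive forms and their series}

Fix $d_1,\dots,d_m\in\N$ and put $D_j=d_j+\dots+d_m$. The summation variable is
$a=(a_1,\dots,a_m)$, where $a_j\in\N_0^{d_j}$.

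\begin{definition}
A positive form of level $j$, where $0\le j\le m$, is an affine function of the coordinates
of $a_1,\dots,a_j$ in which every coefficient, including the constant term, has positive real
part. Let $L=(L_1,\dots,L_p)$ be positive forms of levels $\lambda_1,\dots,\lambda_p$, at
least one of which equals $m$. For $s\in\C^p$, put
\[
L(a)^{-s}=\prod_{r=1}^pL_r(a)^{-s_r},\qquad
Z(L;s)=\sum_aL(a)^{-s}.
\]
The weights of this series are the numbers
\[
w_j=\sum_{r:\ \lambda_r\geq j}s_r\ -\ D_j,\qquad j=1,\dots,m.
\]
\end{definition}

We identify $L$ with its list of coefficients. For given levels and for $k\in\N_0^m$, the set
\[
\Omega_k=\{(L;s)\ |\ \Re w_j>-k_j\text{ for }j=1,\dots,m\}
\]
is then a non-empty convex open subset of a complex vector space.

\begin{lemma}[Convergence]\label{lemma conv}
The series $Z(L;s)$ converges absolutely and uniformly on compact subsets of $\Omega_0$. In
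particular, it is holomorphic on $\Omega_0$.
\end{lemma}

\begin{proof}
Let $h_j$ be $1$ plus the sum of the coordinates of $a_1,\dots,a_j$, so that
$1=h_0\le h_1\le\dots\le h_m$. On a compact subset of $\Omega_0$, the ratio
$|L_r(a)|/h_{\lambda_r}$ lies between two positive constants, $|\arg L_r(a)|<\pi/2$, and all
$\Re w_j$ exceed some $\delta>0$. So $|L(a)^{-s}|$ is at most a constant times
\[
\prod_{r=1}^ph_{\lambda_r}^{-\Re s_r}
=\prod_{j=1}^m\Bigl(\frac{h_{j-1}}{h_j}\Bigr)^{D_j+\Re w_j}
\le h_m^{-\delta}\prod_{j=1}^mh_j^{-d_j}
\le\prod_x(1+x)^{-1-\delta/D_1},
\]
where $x$ runs through the $D_1$ coordinates of $a$. The last expression is summable.
\end{proof}

\subsection{Dilation}

Fix $j\in\{1,\dots,m\}$ and an integer $q\geq2$. Write $a=(a',a'')$, where
$a''=(a_j,\dots,a_m)$. Each form $L_r$ of level $\lambda_r\geq j$ splits as
\[
L_r(a)=A_r(a')+B_r(a''),
\]
where $A_r$ is a positive form of level $j-1$ and $B_r$ is linear. For
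$\e\in\{0,\dots,q-1\}^{D_j}$ and $0\le t\le1$, put
\[
A_r^\e=\frac{A_r+B_r(\e)}q,\qquad L_r^{\e,t}=(1-t)A_r+tA_r^\e+B_r.
\]
These are positive forms of levels $j-1$ and $\lambda_r$. When $\lambda_r<j$, put
$L_r^{\e,t}=L_r$. Finally, let
\[
s^{(r)}=(s_1,\dots,s_r+1,\dots,s_p,-1)\in\C^{p+1}.
\]
We write $Z(L,A;s^{(r)})$ for the series of the $p+1$ forms $L_1,\dots,L_p,A$. Its general
term is $L(a)^{-s}A(a)/L_r(a)$.

\begin{lemma}[Dilation identity]\label{lemma dil}
On $\Omega_0$, we have
\begin{multline}\label{eq dil}
(q^{w_j}-1)\,Z(L;s)\\
=q^{-D_j}\sum_\e\sum_{r:\ \lambda_r\geq j}s_r\int_0^1
\Bigl(Z(L^{\e,t},A_r;s^{(r)})-Z(L^{\e,t},A_r^\e;s^{(r)})\Bigr)dt.
\end{multline}
The $l$-th weight of the two series under the integral is $w_l+1$ if $j\le l\le\lambda_r$,
and is $w_l$ otherwise.
\end{lemma}

\begin{proof}
Raising $s_r$ by $1$ adds $1$ to the weights with $l\le\lambda_r$. Appending a form of level
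$j-1$ with exponent $-1$ subtracts $1$ from those with $l<j$. This proves the last assertion.
By Lemma \ref{lemma conv}, the series under the integral therefore converge uniformly in $t$.

Each $a''$ is uniquely $qb+\e$ with $b\in\N_0^{D_j}$, and
$L_r(a',qb+\e)=q\,L_r^{\e,1}(a',b)$ when $\lambda_r\geq j$. The exponents $s_r$ of these forms
add up to $w_j+D_j$. Hence $q^{w_j}Z(L;s)$ is the mean of the $q^{D_j}$ series
$Z(L^{\e,1};s)$. Since $L^{\e,0}=L$, we get
\[
(q^{w_j}-1)\,Z(L;s)=q^{-D_j}\sum_\e\bigl(Z(L^{\e,1};s)-Z(L^{\e,0};s)\bigr).
\]
To obtain \eqref{eq dil}, integrate the equality
\[
\frac d{dt}\,L^{\e,t}(a)^{-s}
=\sum_{r:\ \lambda_r\geq j}s_r\,\frac{A_r(a')-A_r^\e(a')}{L_r^{\e,t}(a)}\,L^{\e,t}(a)^{-s}
\]
over $0\le t\le1$ and sum over $a$.
\end{proof}

\begin{theorem}\label{thm forms}
The function
\[
\xi(L;s)=\frac{Z(L;s)}{\Gamma(w_1)\cdots\Gamma(w_m)}
\]
extends holomorphically from $\Omega_0$ to every $\Omega_k$. In particular, it is entire
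in $s$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $p$ and all choices of levels at once. The case $k=0$ is
Lemma \ref{lemma conv}. Assume the statement for $k$, and let $k'$ be obtained from $k$ by
adding $1$ to $k_j$.

Divide \eqref{eq dil} by $w_j\,\Gamma(w_1)\cdots\Gamma(w_m)$. The left hand side becomes
$g_q(w_j)\,\xi(L;s)$, where $g_q(w)=(q^w-1)/w$ is entire. Call the new right hand side $R_q$.
Since $\Gamma(w+1)=w\Gamma(w)$, each series $Z(\,\cdot\,;s^{(r)})$ in \eqref{eq dil} is
replaced in $R_q$ by
\[
\Bigl(\prod_{j<l\le\lambda_r}w_l\Bigr)\,\xi(\,\cdot\,;s^{(r)}).
\]
The argument of $\xi$ here is affine in $(L;s)$ and continuous in $t$. It lies in $\Omega_k$
whenever $(L;s)\in\Omega_{k'}$, because the $j$-th weight has increased by $1$ and no weight
has decreased. By the induction hypothesis, $R_q$ is holomorphic on $\Omega_{k'}$.

We have $g_q(0)=\log q\neq0$, so the zeros of $g_q$ are the non-zero integer multiples of
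$2\pi\sqrt{-1}/\log q$. As $\log2/\log3$ is irrational, $g_2$ and $g_3$ have no common zero.
The meromorphic functions $R_2/g_2(w_j)$ and $R_3/g_3(w_j)$ both equal $\xi$ on $\Omega_0$, so
they coincide on the connected set $\Omega_{k'}$. At each point at least one of them is
holomorphic. This gives the extension to $\Omega_{k'}$.
\end{proof}

\section{Multiple Dedekind zeta functions}\label{sec MDZF}

\subsection{Cones and the infinite sum}\label{subsec cones}

A positive unimodular simple cone, in the terminology of \cite{H}, is a set
$C=\N e_1+\dots+\N e_d$ whose generators $e_1,\dots,e_d\in{\cal O}_K$ are linearly independent
over $\Q$ and satisfy $\Re\sigma_i(e_l)>0$ for all $i$ and $l$. All cones below are of this
kind. Let $C_j$ have generators $e_{j,1},\dots,e_{j,d_j}$; note that $d_j\le n$.

\begin{definition}[{\cite[Definition 3.6]{H}}]\label{def MDZF}
For $\Re s_{i,j}>1$, the function $\zeta_{K;C_1,\dots,C_m}(s)$ is the integral
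\[
\int_{(0,\infty)^{mn}}\prod_{j=1}^m\Bigl(\sum_{\alpha\in C_j}
e^{-\sum_i\sigma_i(\alpha)(u_{i,j}+\dots+u_{i,m})}\Bigr)
\prod_{i,j}\frac{u_{i,j}^{s_{i,j}-1}\,du_{i,j}}{\Gamma(s_{i,j})}.
\]
\end{definition}

Each $\alpha_j\in C_j$ is uniquely $\sum_l(a_{j,l}+1)e_{j,l}$ with $a_j\in\N_0^{d_j}$. Then
\[
L_{i,j}(a)=\sigma_i(\alpha_1+\dots+\alpha_j)
\]
is a positive form of level $j$. For these $mn$ forms, $Z(L;s)$ is the series in
\eqref{eq sum}, and its weights are the numbers $w_j$ in \eqref{eq main}.

\begin{lemma}[Infinite sum]\label{lemma sum}
For $\Re s_{i,j}>1$, the integral in Definition \ref{def MDZF} converges absolutely and equals
$Z(L;s)$.
\end{lemma}

This is \cite[Theorem 3.7]{H}. We include the standard computation for completeness.

\begin{proof}
The product of the $m$ sums is $\sum_a\exp\bigl(-\sum_{i,j}L_{i,j}(a)u_{i,j}\bigr)$. Integrate
term by term, using $\int_0^\infty e^{-zu}u^{s-1}du=\Gamma(s)z^{-s}$ for $\Re z>0$. With
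absolute values on the terms, the same computation gives a constant times $Z(\Re L;\Re s)$.
This is finite by Lemma \ref{lemma conv}, since $\Re w_j>\sum_{l\geq j}(n-d_l)\geq0$. So
Fubini's theorem applies.
\end{proof}

\subsection{Analytic continuation}

\begin{theorem}\label{thm main}
Let $K$ be any number field and let $C_1,\dots,C_m$ be positive unimodular simple cones in
${\cal O}_K$. Then
\[
\xi_{C_1,\dots,C_m}(s)=\frac{\zeta_{K;C_1,\dots,C_m}(s)}{\Gamma(w_1)\cdots\Gamma(w_m)}
\]
extends from the region $\Re s_{i,j}>1$ to an entire function on $\C^{mn}$. Consequently,
$\zeta_{K;C_1,\dots,C_m}$ continues analytically to the complement of the hyperplanes
\[
\sum_{l=j}^m\sum_{i=1}^ns_{i,l}=d_j+\dots+d_m-\nu,\qquad 1\le j\le m,\quad\nu\in\N_0,
\]
and it has at most a simple pole along each of them.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lemma sum} and Theorem \ref{thm forms}. The
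listed hyperplanes are the sets $w_j=-\nu$. They are pairwise distinct, and the only
singularities of $\Gamma$ are simple poles at the points $-\nu$.
\end{proof}

On each of these hyperplanes a sum of distinct variables equals an integer. Thus Theorem
\ref{thm main} contains \cite[Theorem 4.2]{H}.

\section{Residues and generalizations}\label{sec residues}

\subsection{The multiple residue at $(1,\dots,1)$}

Suppose that each cone has $n$ generators, so that all the weights vanish at
$\mathbf 1=(1,\dots,1)$. By Theorem \ref{thm main}, the function
$w_1\cdots w_m\,\zeta_{K;C_1,\dots,C_m}$ is holomorphic near $\mathbf 1$. Hence the multiple
residue along $w_1=0,\dots,w_m=0$, taken in any order and evaluated at $\mathbf 1$, is
$\xi_{C_1,\dots,C_m}(\mathbf 1)$.

For a cone $C$ with generators $e_1,\dots,e_n$, put
\[
M_i(v)=\sum_{l=1}^nv_l\,\sigma_i(e_l),\qquad
\rho(C)=\int_\Delta\frac{dv_1\cdots dv_{n-1}}{M_1(v)\cdots M_n(v)},
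\]
where $\Delta=\{v\in\R_{\geq0}^n\ |\ v_1+\dots+v_n=1\}$ (a point of mass $1$ if $n=1$). The
denominator is a norm form, so it has rational coefficients, and $\rho(C)$ is a period.

\begin{theorem}\label{thm res}
If each cone has $n$ generators, then
$\xi_{C_1,\dots,C_m}(\mathbf 1)=\rho(C_1)\cdots\rho(C_m)$.
\end{theorem}

\begin{proof}
Let $C=C_m$, let $0<w\le1$, and let $z\in\C^n$ satisfy $\Re z_i\geq0$. Grouping the elements
of $C$ by the sum $k$ of their coordinates, we get
\[
H(z,w):=w\sum_{\alpha\in C}\prod_{i=1}^n(z_i+\sigma_i(\alpha))^{-1-w/n}
=\sum_{k\geq1}wk^{-1-w}c_k(z,w),
\]
where
\[
c_k(z,w)=k^{1-n}\sum_{\substack{b\in\N^n\\ b_1+\dots+b_n=k}}\
\prod_{i=1}^n\Bigl(\frac{z_i}k+M_i\Bigl(\frac bk\Bigr)\Bigr)^{-1-w/n}.
\]
Each $\Re M_i$ has a positive minimum on $\Delta$, and the last sum has at most $k^{n-1}$
terms. So $c_k(z,w)$ is bounded uniformly in $k$, $z$ and $w$. For fixed $z$, it is a Riemann
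sum on $\Delta$ of a function which tends uniformly to $1/(M_1\cdots M_n)$ as
$(k,w)\to(\infty,0)$. Its limit is therefore $\rho(C)$. As $w\to0$, each of the positive
numbers $wk^{-1-w}$ tends to $0$, while their sum lies between $1$ and $1+w$. It follows that
$H(z,w)$ is uniformly bounded and tends to $\rho(C)$ as $w\to0$.

In \eqref{eq sum}, put $s_{i,m}=1+w/n$ for all $i$, so that $w_m=w$. Let the remaining
variables $s'$ have real parts greater than $1$. Take
$z_i=\sigma_i(\alpha_1+\dots+\alpha_{m-1})$. By dominated convergence,
\[
\lim_{w\to0}w\,\zeta_{K;C_1,\dots,C_m}(s)=\rho(C_m)\,\zeta_{K;C_1,\dots,C_{m-1}}(s'),
\]
where the last factor is $1$ if $m=1$. In this limit $w\Gamma(w)\to1$, and
$w_1,\dots,w_{m-1}$ become the weights for $C_1,\dots,C_{m-1}$. Thus
\[
\xi_{C_1,\dots,C_m}(s';1,\dots,1)=\rho(C_m)\,\xi_{C_1,\dots,C_{m-1}}(s').
\]
Both sides are entire in $s'$, so we may set $s'=\mathbf 1$ and use induction on $m$.
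\end{proof}

In particular, the multiple residue is a period, as stated in \cite[Theorem 4.3]{H}.
Analogous factorizations of residues are known for multiple zeta functions \cite{Z} and for
zeta functions of root systems \cite{Mz}.

Now restrict to $s_{i,j}=s_j$. Then $w_j=n\sum_{l\geq j}(s_l-1)$, so each residue acquires a
factor $1/n$. Theorem \ref{thm res}, applied to the $m$ cones and to each cone separately,
gives
\[
\Res_{s_m=1}\cdots\Res_{s_1+\dots+s_m=m}\ \zeta_{K;C_1,\dots,C_m}(s_1,\dots,s_m)
=\prod_{j=1}^m\Res_{s=1}\zeta_{K;C_j}(s).
\]
If some $C_j$ has fewer than $n$ generators, then both sides are zero. Indeed, the series
$\zeta_{K;C_j}(s)$ converges near $s=1$, and $w_1>0$ on the hyperplane $s_1+\dots+s_m=m$, which
is therefore not polar. This proves \cite[Conjecture 4.4]{H} for all the cones allowed in
Definition \ref{def MDZF}. A case with $n=m=2$ was computed in \cite[Examples 10 and 11]{H}.

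\subsection{Final remarks}

The argument of Section \ref{sec tools} also covers the general Shintani series of
\cite{M,Lo}. Let the summation variables be $x_1,\dots,x_d\in\N_0$. Let $L_r$ involve the
variables indexed by an arbitrary set $E_r$, with coefficients and constant term of positive
real part, and assume that $\bigcup_rE_r=\{1,\dots,d\}$. For each non-empty set $I$ of
indices, put
\[
w_I=\sum_{r:\ E_r\cap I\neq\emptyset}s_r\ -\ |I|.
\]
Then $Z(L;s)/\prod_I\Gamma(w_I)$ is entire.

Two changes in the proof are needed. First, in the region $x_1\le\dots\le x_d$, the estimate of
Lemma \ref{lemma conv} applies with $m=d$, $d_j=1$ and $\lambda_r=\max(E_r\cup\{0\})$. The
other orderings are treated by renumbering, so the series converges locally uniformly where
all $\Re w_I>0$. Second, in Lemma \ref{lemma dil} we let $a''$ consist of the variables
indexed by $I$, and let $r$ run through the forms with $E_r\cap I\neq\emptyset$. The forms
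$A_r$ and $A_r^\e$ then involve the variables indexed by $E_r\setminus I$. So $w_J$ increases
by $1$ if $J$ meets $E_r$ but not $E_r\setminus I$, which is the case for $J=I$, and $w_J$ is
unchanged otherwise. The induction of Theorem \ref{thm forms} now applies with $I$ in place
of $j$.

\end{document}
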